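\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\II{\mathrm{II}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\numberwithin{equation}{section}

\begin{document}
\title[Rational connectedness and positivity in the mean]{Rational connectedness and the positivity in the mean of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Ni proved that a compact K\"ahler manifold $N^n$ with $\Ric_k>0$ is projective and rationally connected. First we remove the pointwise sign condition: it suffices that the pointwise minimum of $\Ric_k$ has positive integral. This follows from a sharp lower bound on the slopes of all quotients of the tangent bundle. We also treat the case of zero integral. Secondly we prove the same theorem for $\Ric-\gamma H$ with $\gamma\le 1/2$. The number $1/2$ is optimal, and the statement fails for $\Ric^\perp$. Thirdly we compare $\Ric_k>0$ with the Fano condition. It forces the Ricci curvature to be $p$-positive when $(k+1)(p+1)\ge 2(n+1)$, but for $k=2,3$ it holds on non-Fano manifolds of every dimension $n>k$.
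\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold with positive Ricci curvature is projective by Kodaira's embedding theorem \cite{Kod}. It is rationally connected by the work of Campana \cite{Cam} and Koll\'ar--Miyaoka--Mori \cite{KMM}. Heier--Wong \cite{HW} and Yang \cite{Yang} obtained the same conclusions when the holomorphic sectional curvature $H$ is positive. Ni \cite[Theorem 1.1]{Ni} joined the two results. He proved that both conclusions follow from $\Ric_k>0$ for any one $k\in\{1,\dots,n\}$, where $\Ric_k$ is the Ricci curvature of the $k$-dimensional subspaces of the holomorphic tangent bundle $T'N$. Thus $\Ric_1=H$ and $\Ric_n=\Ric$.

We show that no pointwise assumption is needed. Write $\Ric_k(x)$ for the minimum of $\Ric_k$ at the point $x$.

\begin{theorem}\label{thm:main}
Let $(N^n,\omega)$ be a compact K\"ahler manifold such that
$$\int_N \Ric_k(x)\,\omega^n>0$$
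for some $1\le k\le n$. Then every nonzero torsion-free quotient of $T'N$ has positive $\omega$-degree, and $N$ is projective and rationally connected. In particular $N$ is simply-connected.
\end{theorem}

For $k<n$, the earlier improvements of Ni's theorem all keep a sign condition at every point. Quasi-positive $H$ was treated by Heier--Wong \cite{HW}, Matsumura \cite{Mat} and Zhang--Zhang \cite{ZZ1}. For $1<k<n$ the quasi-positive and nonnegative cases were treated, through the mixed curvature of Chu--Lee--Tam \cite{CLT}, by Chu--Lee--Zhu \cite{CLZ}, Tang \cite{Tang} and Zhang--Zhang \cite{ZZ2}. The last paper also proves that BC-$p$ positivity for all $p$ implies rational connectedness. A metric as in Theorem \ref{thm:main} may have negative bisectional curvature on an open set, where all these hypotheses fail. For $k\ge2$ the theorem applies to manifolds which carry no K\"ahler metric with $\Ric_k\ge 0$ at all (Corollary \ref{cor:examples}).

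The case $k=n$ of Theorem \ref{thm:main} is known. See Bei \cite{Bei}, with an appendix by S. Zhang, and the related work of Li--Zhang--Zhang \cite{LZZ}. In that case one integrates the usual Bochner formula, whose curvature term is $\Ric$. For $k<n$, the arguments of \cite{Yang,Ni} use the curvature at a maximum point of the norm of a holomorphic tensor. The integral inequalities of \cite{ZZ1,ZZ2} carry such a norm as a weight. We work instead with the orthogonal projection onto a quotient of $T'N$, which leads to an identity with no weight.

Our second result strengthens the conclusion under Ni's original hypothesis. He asked in \cite[Section 2]{Ni} how $\Ric_k>0$ is related to the partial positivity of the Ricci curvature. Recall that $\Ric$ is \emph{$p$-positive} if the sum of its $p$ smallest eigenvalues is positive.

\begin{theorem}\label{thm:fano}
Let $1\le k,p\le n$.

(i) If $(k+1)(p+1)\ge 2(n+1)$, then a K\"ahler metric with $\Ric_k>0$ has $p$-positive Ricci curvature. The same holds with ``nonnegative'' in place of ``positive''. For every other pair $(k,p)$ there is a local K\"ahler metric with $\Ric_k>0$ whose Ricci curvature has $p$ negative eigenvalues.

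(ii) For $k\in\{2,3\}$ and every $n>k$, there is a compact K\"ahler $n$-fold with $\Ric_k>0$ which is not Fano.
\end{theorem}

For $N$ compact, (i) gives $K_N\cdot Y\cdot[\omega]^{\dim Y-1}<0$ for every subvariety $Y$ of dimension at least $\frac{2(n+1)}{k+1}-1$. For $k\ge (2n-1)/3$ this covers all subvarieties of dimension at least two. The earlier non-Fano examples known to us, beginning with Hitchin's \cite{Hit}, are for $k=1$. We do not know whether $\Ric_k>0$ with $4\le k<n$ implies that $N$ is Fano. Nor do we settle the question in \cite{Ni} of whether $\Ric_k>0$, for $1<k<n$, allows only finitely many deformation types.

\section{Definitions and statements of results}

Manifolds are connected. We write $\omega=\sqrt{-1}h_{i\bar j}dz^i\wedge d\bar z^j$ and
\begin{equation}\label{eq:curv}
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}h_{k\bar l}+h^{p\bar q}\,\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar l},\qquad H(X)=R(X,\overline X,X,\overline X).
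\end{equation}
The metric $\omega_{FS}=\ddb\log(1+|z|^2)$ has $H=2$ on unit vectors. For a $k$-dimensional subspace $\Sigma\subset T'_xN$ with unitary basis $\{E_i\}$, and $X\in\Sigma$, put
$$\Ric_k(x,\Sigma)(X,\overline X)=\sum_{i=1}^kR(X,\overline X,E_i,\overline E_i).$$
Then $\Ric_k(x)$ is the minimum over all $\Sigma$ and all unit $X\in\Sigma$. For $N$ compact and $Q$ a torsion-free sheaf, let
$$d\mu=\frac{\omega^n}{\int_N\omega^n},\qquad \kappa_k(\omega)=\int_N\Ric_k(x)\,d\mu,\qquad \deg Q=2\pi n\,\frac{c_1(Q)\cdot[\omega]^{n-1}}{[\omega]^n}.$$
With this normalization $\deg T'N$ is the mean of the scalar curvature. Theorem \ref{thm:main} is deduced from the following estimate, which has no curvature hypothesis.

\begin{theorem}\label{thm:slope}
Let $(N^n,\omega)$ be a compact K\"ahler manifold and let $Q$ be a torsion-free quotient of $T'N$ of rank $p\ge1$. Then for every $1\le k\le n$,
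$$\deg Q\ \ge\ \frac{p(p+1)}{\min(p,k)+1}\,\kappa_k(\omega).$$
In particular, if $\kappa_k(\omega)\ge0$, every Harder--Narasimhan slope of $T'N$ is at least $\kappa_k(\omega)$.
\end{theorem}

Equality holds for $Q=T'\mathbb P^n$. On $\mathbb P^1\times\mathbb P^{n-1}$ with the metric $\omega_{FS}+\epsilon\,\omega_{FS}$, the quotient $T'\mathbb P^1$ has degree $2$, while $\kappa_k\ge\kappa_1=2/(1+\epsilon)$. So the slope bound is sharp for every $k$.

When the integral vanishes, the only new case is a flat bundle over an elliptic curve.

\begin{theorem}\label{thm:border}
Let $(N^n,\omega)$, $n\ge2$, be a compact K\"ahler manifold with $\kappa_k(\omega)=0$. Then one of the following holds.

(a) $N$ is projective and rationally connected.

(b) $\Ric_k(x)=0$ for all $x$, so that $\Ric_k\ge0$ everywhere.

(c) The universal cover of $N$ is a holomorphic and isometric product $F\times(\mathbb C,g)$, where $F$ is projective and rationally connected, and $\pi_1(N)$ acts faithfully on $\mathbb C$ as a lattice of translations.
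\end{theorem}

For the structure theory in case (b) see \cite{Mat,CLZ,ZZ2}.

Next let $\Ric^\gamma(x)$ be the minimum of $\Ric(X,\overline X)-\gamma H(X)$ over unit vectors $X\in T'_xN$. The values $\gamma=-1$ and $\gamma=1$ give the curvatures $\Ric^+$ and $\Ric^\perp$ of \cite{Ni}.

\begin{theorem}\label{thm:mixed}
(i) Let $\gamma\le\frac12$. A compact K\"ahler manifold with $\int_N\Ric^\gamma(x)\,d\mu>0$ is projective and rationally connected.

(ii) Let $\frac12<\gamma<\frac n2$ and let $E$ be an elliptic curve. Then $E\times\mathbb P^{n-1}$ has a K\"ahler metric with $\int\Ric^\gamma(x)\,d\mu>0$.
\end{theorem}

Pointwise positivity of $\Ric^\perp$ implies simple connectedness \cite[Theorem 1.2]{Ni} and rational connectedness \cite{ZZ2}. By (ii), neither statement has an integral version when $n\ge3$.

Finally, the hypothesis of Theorem \ref{thm:main} is preserved by blowing up.

\begin{theorem}\label{thm:blow}
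Let $\sigma:N'\to N$ be a bimeromorphic holomorphic map between compact K\"ahler manifolds $(N',\theta)$ and $(N,\omega)$. Then $\kappa_k(\sigma^*\omega+\epsilon\theta)\to\kappa_k(\omega)$ as $\epsilon\to0^+$.
\end{theorem}

\begin{corollary}\label{cor:examples}
For each $n\ge2$ there are infinitely many homotopy types of projective $n$-folds which have a K\"ahler metric with $\kappa_k>0$ for all $k$, but no K\"ahler metric with $\Ric_k\ge0$ for any $k\ge2$.
\end{corollary}

\section{An integral formula and the proof of Theorem \ref{thm:slope}}

Let $\Sigma\subset T'_xN$ have dimension $p$. Take unitary bases $\{E_i\}$ of $\Sigma$ and $\{E_\alpha\}$ of $\Sigma^\perp$, and put
$$a=\sum_{i,j}R_{i\bar ij\bar j},\qquad b=\sum_{i,\alpha}R_{i\bar i\alpha\bar\alpha}.$$
Thus $a$ is the scalar curvature $S_p(x,\Sigma)$ of \cite{NZ}, and $a+b$ is the trace of $\Ric$ on $\Sigma$. We start with a Berger-type averaging, as used in \cite{Ni,CLT}.

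\begin{lemma}\label{lem:av}
If $k=\ell+m$ with $1\le\ell\le p$ and $0\le m\le n-p$, then
$$\Ric_k(x)\le\frac{\ell+1}{p(p+1)}\,a+\frac{m}{p(n-p)}\,b,$$
where the last term is omitted if $m=0$.
\end{lemma}

\begin{proof}
For every choice of the two bases,
\begin{equation}\label{eq:frame}
\Ric_k(x)\le\sum_{i=1}^\ell R_{1\bar1i\bar i}+\sum_{\alpha=p+1}^{p+m}R_{1\bar1\alpha\bar\alpha}.
\end{equation}
Average over $\mathsf U(p)\times\mathsf U(n-p)$. The average of $R|_\Sigma$ has constant holomorphic sectional curvature and scalar curvature $a$. So $R_{1\bar1i\bar i}$ averages to $(1+\delta_{1i})\frac{a}{p(p+1)}$. Each $R_{1\bar1\alpha\bar\alpha}$ averages to $\frac b{p(n-p)}$.
\end{proof}

The choice $\ell=\min(p,k)$ gives
\begin{equation}\label{eq:point}
c_p\Ric_k(x)\le a+t_p\,b,\qquad c_p=\frac{p(p+1)}{\min(p,k)+1},
\end{equation}
where $t_p=\frac{k-p}{n-p}\in(0,1]$ if $p<k$, and $t_p=0$ if $p\ge k$.

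Now let $Q=T'N/V$ be torsion-free of rank $p$. Outside an analytic set $Z$ of codimension at least two, $V$ is a holomorphic subbundle. On $N\setminus Z$ let $\Sigma=V^\perp$, and let $P$ be the orthogonal projection onto $\Sigma$. With $\langle\cdot,\cdot\rangle$ the Hermitian product, the second fundamental form of $V$ has the components
$$A_{\alpha\beta j}=\langle\nabla_{E_\alpha}E_\beta,E_j\rangle,\qquad B_{i\beta j}=\langle\nabla_{E_i}E_\beta,E_j\rangle.$$
Let $A^+$ and $A^-$ be the symmetric and skew-symmetric parts of $A$ in $\alpha,\beta$. Let $\tau_\beta=\sum_iB_{i\beta i}$, so that $|\tau|^2\le p|B|^2$.

We use the Chern--Weil formula for saturated subsheaves (\cite{UY}, \cite[Lemma 3.2]{Sim}). It says that $P\in W^{1,2}(N)$ and
\begin{equation}\label{eq:CW}
\deg Q=\int_N\left(a+b+|A|^2+|B|^2\right)d\mu.
\end{equation}
For the tangent bundle, the coefficient of $b$ in this formula can be varied.

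\begin{proposition}\label{prop:key}
For every $t\in\mathbb R$,
\begin{equation}\label{eq:key}
\deg Q=\int_N(a+tb)\,d\mu+\int_N\left(|B|^2+(1-t)|\tau|^2+t|A^+|^2+(2-t)|A^-|^2\right)d\mu.
\end{equation}
In particular $\deg Q\ge\int_N(a+tb)\,d\mu$ for $0\le t\le1+\frac1p$.
\end{proposition}

\begin{proof}
By \eqref{eq:CW} it suffices to prove
\begin{equation}\label{eq:Wal}
\int_Nb\,d\mu=\int_N\left(|\tau|^2-|A^+|^2+|A^-|^2\right)d\mu.
\end{equation}
This is a K\"ahler form of Walczak's formula \cite{Wal}, which Svensson \cite{Sve} studied for holomorphic distributions. We give a proof that allows singularities.

Let $U$ be a smooth Hermitian tensor, and sum $l,m,q$ from $1$ to $n$ in a unitary frame. The commutation formula is
$$[\nabla_m,\nabla_{\bar l}]U_{q\bar m}=\sum_r\left(\Ric_{r\bar l}U_{q\bar r}-R_{m\bar lq\bar r}U_{r\bar m}\right).$$
Integrating by parts twice, we get
\begin{equation}\label{eq:parts}
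\int_N\Big(\sum_q\Big|\sum_m\nabla_mU_{q\bar m}\Big|^2-\nabla_mU_{l\bar q}\,\overline{\nabla_lU_{m\bar q}}\Big)d\mu=\int_NU_{l\bar q}\,[\nabla_m,\nabla_{\bar l}]U_{q\bar m}\,d\mu.
\end{equation}
By the commutation formula, the integrand on the right is a quadratic form in $U$ with no derivatives. If $U$ is diagonal with eigenvalues $\lambda_l$, it equals $\sum\lambda_l^2\Ric_{l\bar l}-\sum\lambda_l\lambda_mR_{l\bar lm\bar m}$. Both sides of \eqref{eq:parts} are therefore continuous on $W^{1,2}$, and by density we may take $U=P$. The integrand on the right becomes $(a+b)-a=b$.

Since $P^2=P$, the endomorphism $\nabla_mP$ maps $\Sigma$ to $V$ and $V$ to $\Sigma$. Since $V$ is holomorphic, $\langle\nabla_mE_j,E_\beta\rangle=-\langle E_j,\nabla_{\bar m}E_\beta\rangle=0$. So the only nonzero components of $\nabla_mP$ are
$$\nabla_\alpha P_{\beta\bar j}=-A_{\alpha\beta j},\qquad\nabla_iP_{\beta\bar j}=-B_{i\beta j}.$$
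The integrand on the left of \eqref{eq:parts} is thus
$$|\tau|^2-\sum A_{\alpha\beta j}\overline{A_{\beta\alpha j}}=|\tau|^2-|A^+|^2+|A^-|^2.$$
This proves \eqref{eq:Wal}. The last assertion follows from $|\tau|^2\le p|B|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Integrate \eqref{eq:point} and apply Proposition \ref{prop:key} with $t=t_p$.
\end{proof}

\section{Rational connectedness and the integral of $\Ric_k$}

The next lemma is standard. The maximal rationally connected fibration was used in this way in \cite{HW}.

\begin{lemma}\label{lem:quot}
Let $(N,\omega)$ be a compact K\"ahler manifold. If every nonzero torsion-free quotient of $T'N$ has positive degree, then $N$ is projective and rationally connected.
\end{lemma}

\begin{proof}
Suppose that $\phi\ne0$ is a holomorphic $2$-form, and let $m$ be maximal with $\phi^m\not\equiv0$. The image $Q$ of $\phi:T'N\to(T'N)^*$ is a torsion-free quotient of rank $2m$. Where $Q$ is locally free, $\phi^m$ is a section of the subbundle $\Lambda^{2m}Q^*$ of $\Lambda^{2m}(T'N)^*$. By Hartogs' theorem it extends to a nonzero section of $(\det Q)^{-1}$. Hence $\deg Q\le0$, a contradiction. So $h^{2,0}=0$, and $N$ is projective \cite{Kod}.

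Let $f:N\dashrightarrow Y$ be the maximal rationally connected fibration \cite{Cam,KMM}, with $Y$ smooth and projective. Suppose that $p=\dim Y>0$. Then $Y$ is not uniruled \cite{GHS}, so $K_Y$ is pseudo-effective \cite{BDPP}. As $f$ is holomorphic outside a set of codimension two, $f^*K_Y$ extends to a pseudo-effective line bundle on $N$. Let $Q$ be the quotient of $T'N$ by the saturated subsheaf defined by $\ker df$. Pulling back $p$-forms gives a nonzero map $f^*K_Y\to(\det Q)^{-1}$. Again $\deg Q\le0$, a contradiction. So $Y$ is a point.
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:slope} and Lemma \ref{lem:quot}, since rationally connected projective manifolds are simply-connected \cite[Chapter 4]{Deb}.

\begin{proof}[Proof of Theorem \ref{thm:border}]
Assume that (a) fails. By Lemma \ref{lem:quot} there is a quotient $Q$ of rank $p\ge1$ with $\deg Q\le0$. Since $\kappa_k=0$, all inequalities in the proof of Theorem \ref{thm:slope} are equalities. That is, $\deg Q=0$, equality holds in \eqref{eq:point} on $N\setminus Z$, and the last integral in \eqref{eq:key} vanishes for $t=t_p$.

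We claim that $A=B=0$. This is clear if $p=n$, and also if $p<k$, since then $0<t_p\le1$. Let $k\le p<n$. Then $a=c_p\Ric_k(x)$, so $\int_Na\,d\mu=0$. Since \eqref{eq:point} holds for all $p$-planes, $\Sigma$ minimizes $S_p(x,\cdot)$. We apply the second variation argument of Ni--Zheng \cite{NZ}. Replace $E_i$ by $\cos s\,E_i+e^{\sqrt{-1}\vartheta}\sin s\,E_\alpha$ and average $S_p$ over $\vartheta$. The coefficient of $s^2$ must be nonnegative, which says
$$R_{i\bar i\alpha\bar\alpha}+\sum_jR_{j\bar j\alpha\bar\alpha}\ge\sum_jR_{i\bar ij\bar j}.$$
Summing over $i$ and $\alpha$ gives $(p+1)b\ge(n-p)a$. Hence $\int_Nb\,d\mu\ge0$, and the claim follows from \eqref{eq:CW}.

Thus $P\in W^{1,2}$ has zero derivative, so it is smooth and parallel on all of $N$. By de Rham's theorem the universal cover is a K\"ahler product $F\times Y$, with $F$ tangent to $V$ and $Y$ tangent to $\Sigma$. In particular $b=0$, and $a=c_p\Ric_k(x)$ is the scalar curvature of $Y$.

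Suppose that $p\ge2$, and let $\ell=\min(p,k)$. Equality in \eqref{eq:point} forces equality in \eqref{eq:frame} for all bases. Averaging over $E_2,\dots,E_\ell$ only, we find for $X\in\Sigma$ that
$$(\ell-1)\Ric(X,\overline X)|X|^2+(p-\ell)H(X)=(p-1)\Ric_k(x)|X|^4.$$
Apply the Laplacian of $\Sigma$ in the variable $X$. This shows that
$$\big((\ell-1)(p+2)+4(p-\ell)\big)\Ric(X,\overline X)$$
is a multiple of $|X|^2$. The coefficient is positive, so by Schur's lemma $Y$ is Einstein and $a$ is constant. Then $\Ric_k(x)$ is constant, and (b) holds.

Suppose that $p=1$ and (b) fails. Then $\Ric_k(x)=a$ is the curvature of $Y$, and it is positive at some $y\in Y$. Looking along $F\times\{y\}$, we see that $\Ric_{\min(k,n-1)}$ of $F$ has a positive lower bound. So $F$ is compact by the diameter estimate \cite[Theorem 6.1]{Ni}, and it is projective and rationally connected by Theorem \ref{thm:main}. Deck transformations preserve the two factors. Every automorphism of $F$ has a fixed point, by the holomorphic Lefschetz formula. Hence $\pi_1(N)$ acts freely on $Y$, and properly since $F$ is compact. The quotient is a compact Riemann surface of total curvature zero. This gives (c).
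\end{proof}

\section{Mixed curvature and $\Ric^\perp$}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
(i) Averaging over the unit sphere of a $p$-plane gives
$$p\Ric^\gamma(x)\le ca+b,\qquad c=1-\frac{2\gamma}{p+1}\ge\frac p{p+1}.$$
Apply Proposition \ref{prop:key} with $t=1/c$, and then Lemma \ref{lem:quot}.

(ii) Give $E$ a flat metric $\omega_E=\sqrt{-1}dz\wedge d\bar z$ so large that there is a nonconstant real function $\psi$ with $\psi_{z\bar z}=-\nu^2\psi$ and $(2\gamma-1)\nu^2<n$. Let $f$ be a real first eigenfunction of $(\mathbb P^{n-1},\omega_{FS})$. Then $\sum f_{\alpha\bar\alpha}=-nf$ and $\nabla_\alpha\nabla_\beta f=0$. For small $s$ put
$$\omega_s=\omega_E+\omega_{FS}+s\ddb\varphi,\qquad\varphi=\psi f.$$
Let $V$ be the tangent bundle of the factor $\mathbb P^{n-1}$, and let $e=\partial_z+O(s)$ be its unit normal. Write $\mathcal C(X)$ for the value of $\Ric-\gamma H$ on $X/|X|$.

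For $s=0$ we have $\mathcal C(X)=n\rho^2-2\gamma\rho^4$, where $\rho$ is the length of the $V$-component of $X/|X|$. As $2\gamma<n$, this function on $\mathbb P(T'_xN)$ has a unique minimum, at $e$, and it is nondegenerate. So for small $s$ the minimum is attained near $e$. For $v\in V$,
$$\mathcal C(e+v)=\mathcal C(e)+2\operatorname{Re}G(\bar v)+n|v|^2+O(|s||v|^2+|v|^3),$$
where $G(\bar v)=\Ric(e,\bar v)-2\gamma R(e,\bar e,e,\bar v)$ and $|G|=O(s)$. Therefore
\begin{equation}\label{eq:min}
\Ric^\gamma(x)=\mathcal C(e)-\tfrac1n|G|^2+O(s^3).
\end{equation}

We compute both terms, using normal coordinates for $\omega_0$. The trace of $\ddb\varphi$ is $-(n+\nu^2)\varphi$. So the Ricci form of $\omega_s$ is
$$n(\omega_s-\omega_E)+s\nu^2\ddb\varphi+O(s^2),$$
and $\Ric(e,\bar v)=s\nu^2\psi_zf_{\bar v}+O(s^2)$. By \eqref{eq:curv}, $R(e,\bar e,e,\bar v)=-s\varphi_{z\bar zz\bar v}+O(s^2)$, which has the same leading term. Hence
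$$G(\bar v)=(1-2\gamma)s\nu^2\psi_zf_{\bar v}+O(s^2).$$
Up to $O(s^2)$, the second fundamental form of $V$ is given by
$$\tau_\beta=s\varphi_{z\bar z\beta}=-s\nu^2\psi f_\beta,\qquad A_{\alpha\beta1}=s\psi_{\bar z}\nabla_\alpha\nabla_\beta f=0.$$
The quotient $Q=T'N/V$ is a trivial line bundle, and $|B|=|\tau|$. So \eqref{eq:key} with $t=0$ and $t=1$ gives
$$\int H(e)\,d\mu=-2\int|\tau|^2d\mu+O(s^4),\qquad\int\Ric(e,\bar e)\,d\mu=-\int|\tau|^2d\mu+O(s^4).$$
Insert these in \eqref{eq:min} and use $\int_E|\psi_z|^2=\nu^2\int_E\psi^2$. The result is
$$\int\Ric^\gamma(x)\,d\mu=(2\gamma-1)\Big(1-\frac{(2\gamma-1)\nu^2}{n}\Big)\nu^4s^2\int\psi^2|\partial f|^2d\mu+O(s^3),$$
which is positive for small $s\ne0$.
\end{proof}

\section{$\Ric_k$ and the Fano condition}

\begin{proof}[Proof of Theorem \ref{thm:fano} (i)]
We must show that $a+b>0$ for every $p$-plane. By \eqref{eq:point}, $a+t_pb>0$ with $t_p\le1$. This settles the case $p=n$. For $p<n$ apply Lemma \ref{lem:av} with $m=\min(k-1,n-p)$ and $\ell=k-m$. It gives
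$$a+t'b>0,\qquad t'=\frac{m(p+1)}{(\ell+1)(n-p)}.$$
If $m=n-p$, then $t'\ge1$ because $\ell\le p$. If $m=k-1$, then $t'=\frac{(k-1)(p+1)}{2(n-p)}$, and $t'\ge1$ is equivalent to $(k+1)(p+1)\ge2(n+1)$. So $a+b$ is a convex combination of $a+t_pb$ and $a+t'b$, and is positive. The nonnegative case is the same.

Now let $(k+1)(p+1)<2(n+1)$. Choose $\delta>\frac{p+1}{n-p}$ with $(k-1)\delta<2$. Write $X=X'+X''\in\mathbb C^p\oplus\mathbb C^{n-p}$, and consider the K\"ahler curvature tensor with
$$H(X)=2|X'|^4-4\delta|X'|^2|X''|^2+2L|X''|^4.$$
Its Ricci curvature on $\mathbb C^p$ is $p+1-\delta(n-p)<0$. For a unit $X\in\mathbb C^p$, the first two terms contribute at least $2-(k-1)\delta>0$ to $\Ric_k(\Sigma)(X,\overline X)$. By compactness their contribution stays positive when $|X''|$ is small. The last term always contributes at least $2L|X''|^4$. So $\Ric_k>0$ for large $L$. Any K\"ahler curvature tensor is realized at the origin by the potential $|z|^2-\frac14H(z)$.
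\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano} (ii)]
Let $r=n-1$, and let $N\to\mathbb P^1$ be the $\mathbb P^r$-bundle that compactifies the total space of $\mathcal O(-1)^{\oplus r}$. The zero section $C$ has $-K_N\cdot C=2-r\le0$, so $N$ is not Fano. We first construct a symmetric metric with $\Ric_2>0$ and $\Ric_3\ge0$. For $k=3$ we then perturb it so that $C$ is no longer totally geodesic.

\smallskip
\emph{Step 1: the symmetric metric.} In the coordinates $(z,w)\in\mathbb C\times\mathbb C^r$ let $\omega_\epsilon=\ddb\Phi$, where
$$\Phi=\log(1+|z|^2)+\epsilon\log\big(1+(1+|z|^2)|w|^2\big),\qquad 0<\epsilon\le1.$$
This is the K\"ahler metric induced by the embedding $(z,[1:w:zw])$ of $N$ in $\mathbb P^1\times\mathbb P^{2r}$. It is invariant under $\mathsf{SU}(2)$, so it suffices to compute on the fiber $z=0$. With $\xi=|w|^2/(1+|w|^2)$, a smooth function on this fiber,
$$\Phi=\epsilon\log(1+|w|^2)+(1+\epsilon\xi)|z|^2-\tfrac12(1+\epsilon\xi^2)|z|^4+O(|z|^6).$$
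At $z=0$ the vector $e=(1+\epsilon\xi)^{-1/2}\partial_z$ is a unit normal to the fiber. By \eqref{eq:curv}, the vertical components of $R$ are those of $\epsilon\,\omega_{FS}$. The components with unequal numbers of indices $z$ and $\bar z$ vanish. The remaining ones are
$$R_{z\bar zz\bar z}=2(1+\epsilon\xi^2),\qquad R_{z\bar z\alpha\bar\beta}=-\epsilon\xi_{\alpha\bar\beta}+\frac{\epsilon^2\xi_\alpha\xi_{\bar\beta}}{1+\epsilon\xi}.$$
In a unitary frame these last components are bounded independently of $\epsilon$. Since $1-\xi=e^{-\log(1+|w|^2)}$, we have $\ddb\xi\le(1-\xi)\omega_{FS}$. So for vertical $Y$ with $|Y|\le1$,
$$H(e)=\frac{2(1+\epsilon\xi^2)}{(1+\epsilon\xi)^2},\qquad R(e,\bar e,Y,\overline Y)\ge-\frac{1-\xi}{1+\epsilon\xi}.$$

Let $E_1=X,E_2,\dots,E_k$ be a unitary basis of $\Sigma$, and let $v$ be the vertical part of $X$. The squared lengths of the vertical parts of the $E_i$ add up to at least $k-1\ge1$. So the vertical components of $R$ contribute at least $|v|^2/\epsilon$ to $\Ric_k(\Sigma)(X,\overline X)$. For $i\ge2$ we have $|\langle E_i,e\rangle|\le|v|$. By the list of components above, the rest of $R$ contributes at least $m_k-C_0|v|^2$, where $C_0$ is independent of $\epsilon$ and
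$$m_k=H(e)-(k-1)\frac{1-\xi}{1+\epsilon\xi}.$$
For small $\epsilon$ we have $m_2\ge\frac12$ and $m_3=2\xi(1-\epsilon+2\epsilon\xi)(1+\epsilon\xi)^{-2}\ge\xi$. Hence $\Ric_2>0$, which proves the case $k=2$. Moreover
\begin{equation}\label{eq:ric3}
\Ric_3(\Sigma)(X,\overline X)\ge\xi+\frac{|v|^2}{2\epsilon}.
\end{equation}
The right side vanishes only when $X$ is tangent to $C$.

\smallskip
\emph{Step 2: the perturbation along $C$.} Now $r\ge3$. In the coordinates $\zeta=\sqrt\epsilon\,w$,
\begin{equation}\label{eq:pot}
\Phi=\log(1+|z|^2)+(1+|z|^2)|\zeta|^2+O(|\zeta|^4),
\end{equation}
and only the remainder depends on $\epsilon$. Take nonzero $\psi_1,\dots,\psi_r\in C_c^\infty(\mathbb C)$ with disjoint supports. For smooth real functions $u,u_1,\dots,u_r$ on $\mathbb P^1$, chosen below independently of $\epsilon$, put
$$\varphi_s=2s\operatorname{Re}\sum_\alpha\psi_\alpha\zeta^\alpha+s^2\Big(u+(1+|z|^2)\sum_\alpha u_\alpha|\zeta^\alpha|^2\Big).$$
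This function is smooth on the total space of $\mathcal O(-1)^{\oplus r}$. Let $\chi$ be a cutoff function supported in the total space and equal to $1$ near $C$. For small $s$ consider the metric $\omega_{\epsilon,s}=\omega_\epsilon+\ddb(\chi\varphi_s)$.

Let $g=(1+|z|^2)^{-2}$ and $\Delta=g^{-1}\partial_z\partial_{\bar z}$. Along $C$,
$$h_{z\bar z}=g(1+s^2\Delta u),\quad h_{z\bar\alpha}=s\,\partial_z\bar\psi_\alpha,\quad h_{\alpha\bar\beta}=(1+|z|^2)(1+s^2u_\alpha)\delta_{\alpha\beta}.$$
As the supports are disjoint, the quotient metric on the normal bundle is diagonal. Its entries are $(1+|z|^2)(1+s^2\tilde u_\alpha+O(s^4))$, where $\tilde u_\alpha=u_\alpha-(1+|z|^2)|\partial_z\bar\psi_\alpha|^2$. The second fundamental form $\II$ of $C$ is given by
$$\Gamma^\alpha_{zz}=\frac{s\,g}{1+|z|^2}\,\partial_z\big(g^{-1}\partial_z\bar\psi_\alpha\big)+O(s^2).$$
So its $\alpha$-th component has squared norm $s^2q_\alpha+O(s^3)$, where $q_\alpha\ge0$ is smooth and supported in the support of $\psi_\alpha$. We have $q_\alpha\not\equiv0$, since $\partial_z$ is injective on $C_c^\infty(\mathbb C)$. Scale $\psi_\alpha$ so that $q_\alpha$ has mean $1$ on $\mathbb P^1$. Then choose $u_\alpha$ and $u$ with
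$$\Delta\tilde u_\alpha=1-q_\alpha,\qquad\Delta^2u=\sum_\alpha(q_\alpha-1).$$

Let $X=g^{-1/2}\partial_z$ and $E_1=X/|X|$. Let $Y\perp X$ be a unit vector, with components $y_\alpha$ in the diagonal unitary frame of the normal bundle. The curvature formulas for the subbundle $T'C$ and the quotient $T'N|_C/T'C$ give
\begin{align*}
R(X,\overline X,E_1,\overline E_1)&=2-s^2\Delta^2u+s^2\sum q_\alpha+O(s^3)=2+rs^2+O(s^3),\\
R(X,\overline X,Y,\overline Y)&=-1-s^2\sum(\Delta\tilde u_\alpha+q_\alpha)|y_\alpha|^2+O(s^3)=-1-s^2+O(s^3).
\end{align*}
So along $C$, for every $3$-plane $\Sigma$ containing $X$,
\begin{equation}\label{eq:gain}
\Ric_3(\Sigma)(X,\overline X)=(r-2)s^2+O(s^3).
\end{equation}

\smallskip
\emph{Step 3: nearby points and directions.} We may again take $z=0$, if we replace $\varphi_s$ by the compact family of its $\mathsf{SU}(2)$-translates. At the point $(0,\zeta)$ let $X=\partial_z+\sum v^\alpha\partial_{\zeta^\alpha}$. Every $3$-plane containing $X$ has the form $\Sigma=\mathbb CX\oplus W$, with $W$ a vertical $2$-plane. Let $F_s(\zeta,v)$ be $\Ric_3(\Sigma)(X,\overline X)$ for the metric $\omega_{\epsilon,s}$. Put $d^2=|\zeta|^2+|v|^2$, with Euclidean norms. The estimates below are uniform in $W$ and in the translate.

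By \eqref{eq:curv}, $F_s$ is a smooth function of $X$, $W$, $h$, $\partial_Xh$ and $\partial_X\partial_{\overline X}h$. The remainder in \eqref{eq:pot} changes each of the last three by $O(d^2)$. Hence \emph{the value and the gradient of $F_s$ at $d=0$ do not depend on $\epsilon$}. The value is at least $s^2/2$ for small $s$, by \eqref{eq:gain}. The gradient vanishes for $s=0$, since $F_0\ge0=F_0(0,0)$. So it is bounded by $C_1|s|$, with $C_1$ independent of $\epsilon$.

Fix $\epsilon$ so small that \eqref{eq:ric3} holds and $\epsilon C_1^2<\frac12$. Since $\xi=|\zeta|^2/(\epsilon+|\zeta|^2)$, \eqref{eq:ric3} shows that the quadratic Taylor term of $F_0$ is at least $d^2/(2\epsilon)$. By continuity of the second derivatives there is $\delta>0$ such that, for $d<\delta$ and $0<|s|<\delta$,
$$F_s\ge\frac{s^2}2-C_1|s|d+\frac{d^2}{4\epsilon}\ge\Big(\frac12-\epsilon C_1^2\Big)s^2>0.$$
This gives positivity on a fixed neighborhood, in the bundle of flags $\mathbb CX\subset\Sigma$, of the set where $X$ is tangent to $C$. On the complement, $\Ric_3$ of $\omega_\epsilon$ has a positive lower bound by \eqref{eq:ric3}. So $\omega_{\epsilon,s}$ has $\Ric_3>0$ for all small $s\ne0$.
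\end{proof}

\begin{remark}\rm
The manifold above is toric, and for $k=3$ its symmetry has to be broken. Indeed, suppose that a torus-invariant metric on a toric manifold has $\Ric_k>0$ with $k\ge3$. Each invariant curve $C$ is totally geodesic. Its normal bundle splits orthogonally into line bundles, of degrees $d_1\le\dots\le d_{n-1}$. Integration over $C$ gives $2+d_1+\dots+d_{k-1}>0$. Hence $d_{k-1}\ge0$ and $-K_N\cdot C>0$. So $N$ is Fano.
\end{remark}

\section{Blow-ups}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
The metric $\omega_\epsilon=\sigma^*\omega+\epsilon\theta$ is induced by the embedding $(\sigma,\mathrm{id})$ of $N'$ in $(N,\omega)\times(N',\epsilon\theta)$. Let $\II_\epsilon$ be its second fundamental form. Let $T_\epsilon=\sigma^*R^\omega+\epsilon R^\theta$ be the restriction of the ambient curvature. Form the minimum $r_\epsilon$ of $\Ric_k$ and the scalar curvature $s_\epsilon$ from the tensor $T_\epsilon$ and the metric $\omega_\epsilon$. By the Gauss equation, the corresponding quantities for the curvature of $\omega_\epsilon$ satisfy
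\begin{equation}\label{eq:gauss}
r_\epsilon-|\II_\epsilon|^2\le\Ric_k^{\omega_\epsilon}(x)\le r_\epsilon,\qquad S^{\omega_\epsilon}=s_\epsilon-|\II_\epsilon|^2.
\end{equation}

Since $\sigma^*\omega\le\omega_\epsilon$ and $\epsilon\theta\le\omega_\epsilon$,
$$|T_\epsilon|_{\omega_\epsilon}\le C+C\epsilon(\tr_{\omega_\epsilon}\theta)^2\le C+Cn\tr_{\omega_\epsilon}\theta.$$
As $(\tr_{\omega_\epsilon}\theta)\,\omega_\epsilon^n=n\theta\wedge\omega_\epsilon^{n-1}$, this gives $|T_\epsilon|\,\omega_\epsilon^n\le C'\theta^n$ for $\epsilon\le1$. Where $\sigma$ is biholomorphic, $\omega_\epsilon\to\sigma^*\omega$ and $T_\epsilon\to\sigma^*R^\omega$. By dominated convergence,
$$\int_{N'}r_\epsilon\,\omega_\epsilon^n\to\int_N\Ric_k^\omega(x)\,\omega^n,\qquad\int_{N'}s_\epsilon\,\omega_\epsilon^n\to\int_NS^\omega\omega^n.$$
On the other hand $K_{N'}-\sigma^*K_N$ is an exceptional divisor, so
$$\int_{N'}S^{\omega_\epsilon}\omega_\epsilon^n=2\pi n\,c_1(N')\cdot[\omega_\epsilon]^{n-1}\to2\pi n\,c_1(N)\cdot[\omega]^{n-1}=\int_NS^\omega\omega^n.$$
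Therefore $\int_{N'}|\II_\epsilon|^2\omega_\epsilon^n\to0$. The volumes converge as well, so \eqref{eq:gauss} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Let $D\subset\mathbb P^n$ be a hyperplane, and let $W\subset D$ be a smooth hypersurface of degree $d\ge n+2$. Let $N$ be the blow-up of $\mathbb P^n$ along $W$. Its total Betti number is unbounded as $d\to\infty$. By Theorem \ref{thm:blow} it has a metric with $\kappa_k>0$ for all $k$.

The strict transform $D'\cong\mathbb P^{n-1}$ of $D$ has $K_N|_{D'}=\mathcal O(d-n-1)$, which is ample. Suppose that $\omega$ has $\Ric_k\ge0$ with $k\ge2$. Since $(k+1)n\ge2(n+1)$, its Ricci curvature is $(n-1)$-nonnegative by Theorem \ref{thm:fano} (i). Then $K_N\cdot D'\cdot[\omega]^{n-2}\le0$, a contradiction.
\end{proof}

\end{document}
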